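# Topological polarization without a spectral gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Nittis and Lein showed that the King-Smith–Vanderbilt polarization defines a homomorphism from the fundamental group of the spectrally gapped parameter space to ℤ^d. For finite-range Hamiltonians with independent disorder, we replace the gap by two conditions: localization at the Fermi level, and vanishing of the parameter-averaged density of states there. For a general mobility gap we bound the deviation from quantization by the density of states, optimally up to a logarithmic factor. The method also shows that the weak first Chern numbers are integers throughout the mobility gap, in every dimension. We apply the results to graphene with strongly disordered bonds and to dilute impurities of arbitrary strength.

## 1. Setting and results

Let (ω_x), x∈ℤ^d, be i.i.d. and let Q⊂ℝ^m be open. On ℓ²(ℤ^d;ℂ^r) consider self-adjoint operators

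$$H(q)(x,y)=h_{y-x}\big(q;(\omega_{x+z})_{|z|\le R}\big),\qquad h_w=0\ \text{ for } |w|>R.$$

Lattice distances are measured in the maximum norm. Each h_w is a C¹ map from Q to the bounded measurable matrix-valued functions. The Fermi energy is 0. Put

$$P=1_{(-\infty,0)}(H),\quad G(z)=(H-z)^{-1},\quad \mathcal T(A)=\mathbb E\operatorname{tr}A(0,0),\quad \nabla_jA=i[A,X_j].$$

Let ‖·‖_p be the norm of L^p(𝒯). Paths γ are Lipschitz, and |γ| denotes length. The King-Smith–Vanderbilt polarization is

$$\Delta\mathcal P_j(\gamma)=i\int\mathcal T\big(P[\dot P,\nabla_jP]\big)\,dt. \tag{1}$$

### Previous results

Let Q_gap={q : 0∉σ(H(q))}. Quantization on loops in Q_gap goes back to Thouless [T] and Niu–Thouless [NT]. Formula (1) was derived rigorously in [PST], and with disorder in [ST]. The main theorem of De Nittis–Lein [DL] says that (1) induces a homomorphism π₁(Q_gap)→ℤ^d. They compute it for strained graphene and show that it survives disorder too weak to close the gap. The later K-theoretic [PS], continuum [DP] and many-body [BBDF] results also assume a spectral gap.

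In a mobility gap, integrality is known for strong invariants of static systems, which are Fredholm indices [BES, AG, PS, GS]. There are two obstacles to treating (1) in that way. For d≥2 it is a weak invariant. Also, localization does not control Ṗ, a difficulty stressed recently by Leung and Prodan [LP].

Numerically, quantization of (1) is lost when random on-site disorder closes the gap [HBSH, LP], although robust pumping has been reported in a quasiperiodic model [GBSS]. I know of no earlier general theorem on the quantization of (1), or of weak Chern numbers, in a mobility gap.

### New results

Let Q_loc be the set of parameters having a neighbourhood on which the Aizenman–Molchanov bound [AM]

$$\mathbb E\|G(x,y;z)\|^s\le Ce^{-\mu|x-y|},\qquad |\operatorname{Re}z|\le\varepsilon_0,\quad \operatorname{Im}z\ne0, \tag{L}$$

holds with fixed s∈(0,1) and C,μ,ε₀>0. Define

$$N_q(u)=\mathcal T\big(1_{[-u,u]}(H(q))\big),\qquad \rho_\gamma(u)=\frac1u\int_\gamma N_q(u)\,|dq|.$$

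Call a function *negligible* if it is O(|log u|^{-p}) as u↓0 for every p. A path in Q_loc is *regular* if ρ_γ is negligible. Let Q_soft be the set of points of Q_loc having a neighbourhood U for which u^{-1}∫_U N_q(u)dq is negligible.

By the Combes–Thomas estimate, Q_gap⊂Q_soft⊂Q_loc. Every path in Q_gap is regular. So, for our class of models, the following theorem contains that of [DL].

**Theorem 1.**

(a) Along a regular path, P is absolutely continuous in L¹(𝒯), ∇P∈L²(𝒯), and P[Ṗ,∇_jP]∈L¹(dt⊗𝒯). Thus (1) is well defined. For a regular loop it lies in ℤ^d.

(b) Almost every small translate of any path in Q_soft is regular.

(c) For each component 𝒬 of Q_soft there is a homomorphism n:π₁(𝒬)→ℤ^d such that Δ𝒫(γ)=n([γ]) for every regular loop γ in 𝒬.

To treat a nonvanishing density of states, fix a smooth nonincreasing φ equal to 1 on (−∞,−1] and to 0 on [1,∞). Let Δ𝒫^ε be (1) with P replaced by φ(H/ε). We will see that Δ𝒫^ε→Δ𝒫 on regular paths.

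Say that H is of *Anderson type* if H=H⁰(q)+V, where V is diagonal, independent of H⁰, and has i.i.d. entries (one per orbital) with a bounded density.

**Theorem 2.** Let K⊂Q_loc be compact.

(a) For every loop γ in K and all small ε,

$$\operatorname{dist}(\Delta\mathcal P^\varepsilon(\gamma),\mathbb Z^d)\le C\big(|\log\varepsilon|^d\rho_\gamma(3\varepsilon)+|\gamma|\varepsilon^2\big).$$

(b) If H is of Anderson type, then Δ𝒫:=lim Δ𝒫^ε exists for every path in K, and |Δ𝒫−Δ𝒫^ε|≤C|γ|ε^{s/3}.

(c) Suppose in addition that N_q(u)≤ρu for q∈K and u≤ε₀, where 0<ρ≤ρ₀. Then every loop in K satisfies dist(Δ𝒫(γ),ℤ^d)≤C|γ|ρ|log ρ|^d. Let U⊂K be open, with any two points joined in U by a path of length at most ℓ. Then there is a homomorphism n:π₁(U)→ℤ^d such that, for all loops in U,

$$|\Delta\mathcal P(\gamma)-n([\gamma])|\le C(1+|\gamma|)\,\rho\,|\log\rho|^d.$$

Here C, ρ₀ and the threshold for ε depend only on d, r, R, φ, the C¹ bounds on h, and the constants in (L). In (b) and (c) they also depend on the density bound and on ℓ.

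The other entries of the matrix of Chern numbers in [DL] need no condition on the density of states.

**Theorem 3.** For every d≥2, Ch_{ij}=2πi𝒯(P[∇_iP,∇_jP]) is integer-valued and locally constant on Q_loc.

The case d=2 is known [BES, AG, PS]. For d=3 this is the quantization of the Hall conductance per layer in a mobility gap.

Section 5 gives the two applications, in which all hypotheses are verified. Section 6 shows that localization, independence and the density-of-states condition cannot be dropped. Like the main theorem of [DL], these are results about formula (1). I do not prove a dynamical adiabatic theorem without a gap.

**Method.** On a torus of side about |log ε|, the charges pumped through two distant cuts are almost independent and almost equal. They are therefore almost deterministic. They are also integers with high probability, so the cross-section times Δ𝒫^ε is almost an integer. Comparing tori of consecutive sizes removes the cross-section. Twisted boundary conditions are taken from [NT], and arithmetic of cross-sections is familiar from [O].

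## 2. Estimates

Fix a compact K⊂Q_loc. By compactness and Jensen's inequality, (L) holds uniformly on K. Let M≥1 bound Σ_w sup‖h_w‖ on K, and likewise for unit directional derivatives.

Since 1_{[−u,u]}(λ)≤2u Im(λ−iu)^{-1}, we have

$$N_q(u)\le r\,\mathbb E\min\{1,2u\|G(0,0;iu)\|\}\le Cu^s. \tag{2}$$

Fix ψ∈C_c^∞((−2,2)) with 0≤ψ≤1 and ψ=1 on [−1,1]. For f∈{φ,ψ} and 2ε≤ε₀, put f_ε=f(·/ε). Let δ(z)=min{1,dist(z,[−M,M])}.

Take the third-order almost analytic extension of f_ε, and multiply it by a fixed cutoff equal to 1 where δ<1. The Helffer–Sjöstrand formula gives a complex measure ν such that, for every self-adjoint H of norm at most M,

$$f_\varepsilon(H)=\int G(z)\,d\nu,\qquad Df_\varepsilon(H)J=-\int G(z)JG(z)\,d\nu,\qquad \int\delta^{-3}d|\nu|\le C\varepsilon^{-3}. \tag{3}$$

Here Df_ε(H)J is the derivative in the direction J. The measure ν is supported in {|Re z|≤2ε}∪{δ=1}. Use (L) on the first set and Combes–Thomas on the second. After decreasing μ, this gives

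$$\mathbb E\|G(x,y;z)\|\le C\delta(z)^{-1}e^{-\mu|x-y|}\quad\text{for }\nu\text{-a.e. }z. \tag{4}$$

Since f′ has an integrable Fourier transform, Duhamel's formula also gives ‖Df_ε(H)J‖≤C‖J‖/ε.

For a pair (H,J), define

$$F=\phi_\varepsilon(H),\quad B=\psi_\varepsilon(H),\quad \dot F=D\phi_\varepsilon(H)J,\quad \dot B=D\psi_\varepsilon(H)J,$$

$$\mathcal C=[F,\dot F],\qquad \mathcal D=[F,\mathcal C]-\dot F,\qquad \mathcal K=iD\phi_\varepsilon(H)\,\mathcal C.$$

Along a path, parametrized by arc length, we take J=Ḣ. Cyclicity and (3) give

$$i\mathcal T(F[\dot F,\nabla_jF])=i\mathcal T(\mathcal C\,\nabla_jF)=\mathcal T(\mathcal K\,\nabla_jH). \tag{5}$$

The same identity holds for matrices, with any parameter derivative in place of ∇_j.

From now on ε is small and **L=⌈c₀|log ε|⌉**, where c₀ is a sufficiently large constant.

Let H=H(q) with q∈K, and let J be a unit directional derivative of H. Consider self-adjoint operators H′,J′ of norm at most M, acting on ℓ² of a set that contains the cube of radius L about x. Say that (H′,J′) *agrees with (H,J) near x* if the two pairs act identically on vectors supported in the cube of radius L−R. Let χ₀ be the projection onto the site x.

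**Lemma 4 (locality).** Let ℰ be one of 𝒞, 𝒟, 𝒦, Ḃ, or ψ_u(H) with ε≤u≤ε₀/2. Let ℰ^x be the column ℰχ₀ computed from the compressions of H and J to the cube of radius L. There is a random variable η_x with 𝔼η_x≤ε³ such that

$$\|\mathcal E(H',J')\chi_0-\mathcal E^x\|\le\eta_x$$

simultaneously for all (H′,J′) that agree with (H,J) near x. This includes (H,J) itself.

*Proof.* Let χ_l project onto the cube of radius lL/7 about x, for 0≤l≤6. We may assume L>14R. For l≤5,

$$(H'-z)\chi_{l+1}G\chi_l=\chi_l+[H,\chi_{l+1}]G\chi_l.$$

The commutator involves only sites at distance at least L/14 from the support of χ_l. Therefore

$$\|G'\chi_l-\chi_{l+1}G\chi_l\|\le\frac{2M}{\delta(z)}\sum_{|y-x|\le L}\ \sum_{|y'-y|\ge L/14}\|G(y',y;z)\|. \tag{6}$$

By (4), the right side has expectation at most Cδ^{-2}L^d e^{-μL/15}. Also J′χ_l=χ_{l+1}Jχ_l exactly.

By (3), ℰ is a finite sum of integrals, over at most three spectral parameters, of words with at most six letters. Each letter is a resolvent or J, and each spectral parameter occurs at most twice.

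Apply a word in the primed operators to χ₀. Replace its letters from right to left by χ_{l+1}Gχ_l or χ_{l+1}Jχ_l. Neither the resulting expression nor the error bound from (6) depends on (H′,J′). After integration, the error has expectation at most Cε^{-9}L^d e^{-μL/15}≤ε³/2. The compressions also agree with (H,J) near x, so the triangle inequality finishes the proof. ∎

Let rk A be the 𝒯-trace of the support projection of A. It is subadditive, and the rank of a product is at most the rank of each factor. If A=A₁+A₂, multiplying by the support projection gives

$$\|A\|_p\le(\operatorname{rk}A)^{1/p}\|A_1\|+\|A_2\|_p,\qquad \|A\|_1\le(\operatorname{rk}A)^{1/2}\|A\|_2. \tag{7}$$

Write N=N_q(3ε), and let F′=φ_{ε′}(H) with ε/2≤ε′≤ε.

**Lemma 5.**

(i) Each of ∇_jF, ∇_jF′ and ∇_jB has the form A₁+A₂, with ‖A₁‖≤CL^{d+1} and ‖A₂‖₂≤ε².

(ii) Each of 𝒟, Ḃ, F−F′, Ḟ−Ḟ′ and ∇_j(F−F′) has rank at most 2N.

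(iii) The following estimates hold:

$$\|\mathcal D\|_1+\|\dot B\|_1+\|\dot F-\dot F'\|_1\le CN/\varepsilon, \tag{8}$$

$$\|\nabla_j(F-F')\|_2\le CL^{d+1}\varepsilon^{s/2}, \tag{9}$$

$$\|F[\dot F,\nabla_jF]-F'[\dot F',\nabla_jF']\|_1\le CL^{d+1}N/\varepsilon+C\varepsilon. \tag{10}$$

*Proof.* (i) Let A₁ contain the matrix elements with |x−y|≤L. It is a sum of (2L+1)^d diagonals, each of norm at most L. For F, (3) and (4) give

$$\|A_2\|_2^2\le r\sum_{|y|>L}|y|^2\,\mathbb E\|F(0,y)\|\le C\varepsilon^{-3}e^{-\mu L/2}\le\varepsilon^4.$$

The other two cases are identical.

(ii) Let Π=1_{[−3ε,3ε]}(H). Write Π^⊥=Π₋+Π₊, according to the sign of the energy. It suffices to show that Π^⊥AΠ^⊥=0 for each listed A.

By (3), the compression of Df(H)J to a spectral subspace is the derivative of f at the restriction of H. It vanishes if f is constant near the spectrum of that restriction. This settles every case except 𝒟. It also shows that Π₋ḞΠ₋=Π₊ḞΠ₊=0. Since F=1 on Π₋ and F=0 on Π₊, all four blocks of Π^⊥𝒟Π^⊥ vanish.

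(iii) Estimates (8) and (9) follow from (i), (ii), (2) and (7). The difference in (10) is a sum of six products. Each contains F−F′ or one of its derivatives, and so has rank at most 2N. In each product the time derivative has norm at most C/ε. Split the spatial derivative by (i) and apply (7). ∎

## 3. The charge through a cut

Fix a direction j. Let Λ be a discrete torus with sides L_j=10L and L_i∈{10L,10L+1} for i≠j. Its cross-section is S=∏_{i≠j}L_i. Define H^Λ using the same functions h_w, with i.i.d. variables on Λ.

For |x−y|≤R, let c_a(x,y)∈{0,±1} be the signed number of times the short step from x to y crosses the cut x_j=a+½. Set

$$H_{a,k}(x,y)=e^{ikc_a(x,y)}H^\Lambda(x,y).$$

For a path γ in K, define

$$Y(\gamma)=\frac{i}{2\pi}\int dt\int_0^{2\pi}dk\ \operatorname{Tr}\big(F[\dot F,\partial_kF]\big),\qquad F=\phi_\varepsilon\big(H_{0,k}(\gamma(t))\big).$$

Define Y′(γ) in the same way with the cut a=5L. Both are line integrals of random one-forms.

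For compact Σ⊂K, let ℛ(Σ) be the event that H_{0,k}(q) has an eigenvalue in [−ε,ε] for some q∈Σ and some k. We use two standard facts.

- If γ is a loop, then outside ℛ(γ) the operator F is a projection and Y(γ) is its Chern number, hence an integer.
- If the loop lies in a ball Σ, then Y(γ)=0 outside ℛ(Σ), because the projection extends over Σ×S¹.

Finally, using the infinite-volume operators, put

$$\theta_\gamma=L^d\int\big(\|\mathcal D\|_1+\|\dot B\|_1\big)dt+|\gamma|\varepsilon^2.$$

By (8),

$$\theta_\gamma\le CL^d\rho_\gamma(3\varepsilon)+|\gamma|\varepsilon^2. \tag{11}$$

**Proposition 6.**

(i) For a path γ, ℙ(ℛ(γ))≤Cθ_γ+CL^dε^s.

(ii) For a ball Σ⊂K of radius h≥ε, ℙ(ℛ(Σ))≤CL^d h^s.

(iii) For a loop γ, 𝔼|Y(γ)−SΔ𝒫_j^ε(γ)|≤Cθ_γ.

(iv) For a loop γ there is a deterministic integer y with ℙ(Y(γ)≠y)≤Cℙ(ℛ(γ))+C|γ|ε².

(v) For a loop γ, dist(Δ𝒫^ε(γ),ℤ^d)≤Cθ_γ.

*Proof.* Given x∈Λ, identify the cube of radius L+R about x with a cube in ℤ^d. Extend its disorder to ℤ^d by independent variables. On this cube, c_a(y,y′)=λ(y′)−λ(y) for some function λ. After the gauge transformation e^{ikλ}, the torus pair therefore agrees with the infinite-volume pair near x. So Lemma 4 applies, uniformly in k.

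We also use |Λ|ε³≤ε², and the inequality 𝔼|tr A(0,0)|≤‖A‖₁. To see the latter, multiply A by the covariant diagonal unitary that removes the phase of tr A(x,x).

(i) On ℛ(γ) we have Tr B≥1 for some t and k. Hence

$$1\le\sup_k\Big(\operatorname{Tr}B|_{t=0}+\int\sum_{x\in\Lambda}|\operatorname{tr}\dot B(x,x)|\,dt\Big).$$

By Lemma 4, the right side has expectation at most

$$|\Lambda|\Big(N_{\gamma(0)}(2\varepsilon)+\int\|\dot B\|_1dt\Big)+C(1+|\gamma|)\varepsilon^2.$$

Now apply (2).

(ii) Put u=ε+Mh. We may assume u≤ε₀/2, since otherwise the claim is trivial. On ℛ(Σ), we have sup_k Tr ψ_u(H_{0,k})≥1 at the centre of Σ. Apply Lemma 4 and (2).

(iii) By (5), the integrand defining Y is

$$i\operatorname{Tr}\big(F[\dot F,\partial_kF]\big)=\sum_{x,y}ic_0(x,y)\operatorname{tr}\big(H_{0,k}(x,y)\mathcal K(y,x)\big).$$

Each summand is gauge invariant. Replace it by ic₀(x,y) tr(H^Λ(x,y)𝒦^x(y)), and call the resulting integral Ỹ. Define Ỹ′ in the same way at the other cut. By Lemma 4,

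$$\mathbb E|Y-\tilde Y|+\mathbb E|Y'-\tilde Y'|\le C|\gamma|\varepsilon^2. \tag{12}$$

Each of Ỹ and Ỹ′ depends only on the disorder within distance L+2R of its cut. They are therefore independent, and by translation invariance they have the same law.

For each displacement w we have Σ_x c₀(x,x+w)=Sw_j. Also (∇_jH)(0,w)=iw_jH(0,w). So Lemma 4 and (5) give

$$|\mathbb E\tilde Y-S\Delta\mathcal P_j^\varepsilon(\gamma)|\le C|\gamma|\varepsilon^2. \tag{13}$$

Next we compare the two cuts. Let χ be minus the indicator function of {0<x_j≤5L}. Then H_{5L,k}=e^{-ikχ}H_{0,k}e^{ikχ}. Up to this conjugation, moving the cut replaces ∂_kF by ∂_kF+i[F,χ]. The integrand changes by

$$-\operatorname{Tr}(\mathcal C[F,\chi])=\operatorname{Tr}([F,\mathcal C]\chi)=\operatorname{Tr}(\mathcal D\chi)+\partial_t\operatorname{Tr}(F\chi).$$

On a loop the last term integrates to zero, so

$$Y'-Y=\frac1{2\pi}\iint\operatorname{Tr}(\mathcal D\chi)\,dk\,dt. \tag{14}$$

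Applying Lemma 4 to each tr 𝒟(x,x) gives 𝔼|Y−Y′|≤Cθ_γ. By independence, Jensen's inequality and (12),

$$\mathbb E|\tilde Y-\mathbb E\tilde Y|\le\mathbb E|\tilde Y-\tilde Y'|\le C\theta_\gamma.$$

Together with (12) and (13), this proves (iii).

(iv) Outside ℛ(γ) the torus operator 𝒟 vanishes, so Y=Y′∈ℤ by (14). Let Z and Z′ be the nearest integers to Re Ỹ and Re Ỹ′. They are i.i.d.

By (12) and Markov's inequality, Z=Y=Z′ with probability at least 1−b, where b=ℙ(ℛ(γ))+C|γ|ε². Hence

$$\max_y\mathbb P(Z=y)\ge\sum_y\mathbb P(Z=y)^2\ge1-b.$$

A maximizing y satisfies ℙ(Y≠y)≤2b.

(v) We may assume that θ_γ is smaller than a fixed constant, since otherwise the claim is trivial. By (i), Y is then an integer with probability at least ½. By (iii), dist(SΔ𝒫_j^ε,ℤ)≤Cθ_γ.

This holds for all 2^{d−1} choices of the transverse sides. Expanding

$$1=\prod_{i\ne j}\big((10L+1)-10L\big)$$

writes 1 as a signed sum of the corresponding cross-sections. Hence dist(Δ𝒫_j^ε,ℤ)≤Cθ_γ. ∎

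## 4. Proofs of the theorems

### Theorem 1(a)

By (2) and (9), F→P and ∇F→∇P in L²(𝒯), uniformly on K. Here we use that ∇ is closed.

On a regular path, the time integrals of (8) and (10) are summable over ε=2^{-l}. So Ḟ and F[Ḟ,∇_jF] converge in L¹(dt⊗𝒯). The first convergence shows that P is absolutely continuous, with Ṗ=lim Ḟ.

Multiplication is jointly continuous for convergence in measure in a finite von Neumann algebra [N]. The second limit is therefore P[Ṗ,∇_jP]. Thus Δ𝒫^ε→Δ𝒫. For a loop, integrality follows from (11) and Proposition 6(v).

This argument needs only ρ_γ(u)=O(|log u|^{-p}) for a single p>d+2.

### Theorem 1(b)

Let K⊂Q_soft be a compact neighbourhood of γ. Integrating over translations v in a small ball gives

$$\int\rho_{\gamma+v}(u)\,dv\le\frac{|\gamma|}{u}\int_KN_q(u)\,dq. \tag{15}$$

The right side is negligible. So for almost every v, the series Σ_l l^p ρ_{γ+v}(2^{-l}) converges for all p∈ℕ. Monotonicity of N_q extends the resulting bound to non-dyadic u.

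### Theorem 1(c)

Let γ₀ and γ₁ be regular loops that are freely homotopic in Q_soft. The intermediate loops need not be regular, so we cannot argue by continuity. Choose a Lipschitz homotopy and a compact neighbourhood K⊂Q_soft of its image.

Put h=L^{-2d/s} and h′=L^{-p}. Here p is fixed so large that h′≤h and L^d(h′)^s=o(h²) as ε→0. Divide the cylinder on which the homotopy is defined into O(h^{-2}) cells of mesh at most h.

Take an edge not contained in the boundary of the cylinder, and let z,z′ be the images of its endpoints. Replace its image by the polygon

$$z\to z+v\to z'+v\to z',\qquad |v|\le h'.$$

By (15), we can choose v so that the middle segment has

$$\rho(3\varepsilon)\le C(h')^{-m}\varepsilon^{-1}\int_KN_q(3\varepsilon)\,dq.$$

This is smaller than every power of 1/L. Apply Proposition 6(i) to the middle segment and 6(ii) to the two short segments. The polygon then has ℙ(ℛ)=o(h²). The same bound holds for γ₀ and γ₁, by regularity.

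Each cell now gives a loop σ of length O(h), contained in a ball of radius O(h), with ℙ(ℛ(σ))=o(h²). By Proposition 6(iv), Y(σ) equals a deterministic integer with probability 1−o(h²). By 6(ii), Y(σ)=0 with probability at least 1−CL^{-d}. The deterministic integer must therefore be 0.

Sum over the cells and use a union bound. Interior edges cancel, so Y(γ₀)=Y(γ₁) with probability 1−o(1).

By Proposition 6(iii) and regularity, Y(γ_i)−SΔ𝒫_j^ε(γ_i)→0 in probability for i=0,1. Since S≥1, it follows that Δ𝒫_j(γ₀)=Δ𝒫_j(γ₁).

By (b), every free homotopy class contains a regular loop. Define n([γ]) as the polarization of such a loop. Given two loops with a common base point, choose one small translation that makes both regular. Additivity of (1) then shows that n is a homomorphism. ∎

### Theorem 2

Part (a) is Proposition 6(v) combined with (11).

For (b) we use Minami's estimate, which holds for an arbitrary Hermitian background [M, GV, CGK]. It states that the number n_u of eigenvalues of H^Λ in [−u,u] satisfies

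$$\mathbb E[n_u(n_u-1)]\le C(|\Lambda|u)^2.$$

In an eigenbasis of H^Λ, the matrix 𝒞 has zero diagonal. For l≠l′,

$$|\mathcal C_{ll'}|=\frac{(\phi_\varepsilon(E_l)-\phi_\varepsilon(E_{l'}))^2}{|E_l-E_{l'}|}\,|J_{ll'}|\le\frac{C}{\max\{\varepsilon,|E_l|,|E_{l'}|\}},$$

with value 0 when the two eigenvalues coincide. Summing over dyadic ranges of the denominator gives 𝔼 Tr 𝒞\*𝒞≤C|Λ|²L.

By translation invariance and Lemma 4, the infinite-volume operator satisfies ‖𝒞‖₂²≤CL^{d+1}. The same holds for 𝒞′=[F′,Ḟ′].

By Lemma 5(ii), rk(𝒞−𝒞′)≤CN. So (7) and (2) give ‖𝒞−𝒞′‖₁≤CL^{(d+1)/2}ε^{s/2}. Using Lemma 5(i) and (9), we obtain

$$|\mathcal T(\mathcal C\nabla_jF-\mathcal C'\nabla_jF')|\le|\mathcal T((\mathcal C-\mathcal C')\nabla_jF)|+\|\mathcal C'\|_2\|\nabla_j(F-F')\|_2\le C\varepsilon^{s/3}.$$

Dyadic summation proves (b). It also shows that Δ𝒫 is the line integral of a bounded continuous one-form.

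The first claim of (c) follows from (a) and (b) with ε=ρ^{3/s}.

For the second claim, join a base point to each point of U by a path of length at most ℓ. These paths close any path λ of length at most 1 into a loop. The polarization of that loop is within ϑ=Cρ|log ρ|^d of a lattice point n(λ), and ϑ<¼ if ρ₀ is small.

Since 3ϑ<1, n is additive under subdivision. It therefore extends additively to all paths, and it changes sign under reversal. For a loop, |Δ𝒫(γ)−n(γ)|≤(1+|γ|)ϑ.

The one-form is bounded, so n vanishes on sufficiently short loops. Subdividing a Lipschitz homotopy finely shows that n is homotopy invariant. ∎

### Theorem 3

Fix q∈Q_loc. Following Laughlin's flux-insertion idea, consider the loop

$$H(t)=e^{-2\pi itX_i}H(q)e^{2\pi itX_i},\qquad t\in\mathbb R/\mathbb Z.$$

It fits our setting, with 2πt the angle in ℝ²∖{0}, and it satisfies (L). Here Ḟ=2π∇_iF and Ḃ=2π∇_iB. So Lemma 5(i), Lemma 5(ii) and the second inequality in (7) give

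$$\|\mathcal D\|_1+\|\dot B\|_1\le CL^{d+1}N^{1/2}\le CL^{d+1}\varepsilon^{s/2}.$$

Thus θ_γ→0. By Proposition 6(v), the distance from 2πi𝒯(F[∇_iF,∇_jF]) to ℤ tends to 0.

The expression 𝒯(A[A₁,A₂]) is jointly L²-continuous when ‖A‖≤1. Since F→P and ∇F→∇P in L², we get Ch_{ij}∈ℤ.

Both convergences are locally uniform in q. So P and ∇P are L²-continuous in q, and Ch_{ij} is continuous, hence locally constant. ∎

## 5. Applications

### 5.1 Graphene with strongly disordered bonds

Let e₀=0, let e₁,e₂ be the standard basis of ℤ², and let q∈ℝ⁴. Consider the uniaxial strain model of [DL] with random bonds:

$$H(q)=\begin{pmatrix}q_3&A\\A^*&-q_3\end{pmatrix},\qquad (Af)(x)=\sum_{i=0}^2q_i\,\xi_i(x)\,f(x-e_i).$$

The ξ_i(x) are real and i.i.d., with a bounded, compactly supported density whose support contains 0. An example is the uniform law on [0,2].

For i=0,1,2, define the convex cone

$$W_i=\{q:\ |q_l|<\kappa q_i\ \text{ for all } l\in\{0,1,2,3\}\setminus\{i\}\}.$$

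**Theorem 7.** For sufficiently small κ>0 the following hold.

(a) Q_gap={q₃≠0}. In particular every gapped loop is contractible and has zero polarization.

(b) Q_soft=Q_loc⊃Q_gap∪W₀∪W₁∪W₂.

(c) Suppose a C¹ loop meets {q₃=0} only transversally and only inside the cones. Let n_i be the number of downward minus upward crossings in W_i. Then Δ𝒫=(n₁,n₂). In particular, n:π₁(Q_soft)→ℤ² is onto.

(d) Every path in {q₃=0} joining two different cones leaves Q_loc.

*Proof.* (a) We have H²≥q₃². If q₃=0, then ‖Hδ_{x,1}‖≤Σ|q_iξ_i(x)|, whose infimum over x is almost surely 0.

(b) On compact subsets of Q_loc, (2) gives

$$N_q(u)\le Cu^s\,1_{\{|q_3|\le u\}}.$$

Hence Q_soft=Q_loc, and the loops in (c) are regular once the cones are known to lie in Q_loc. We prove (L) in W_i by the decoupling method of [AM, ESS].

For |σ|≤½ and ζ∈ℂ, we have 𝔼|ξ−ζ|^σ≤C(1+|ζ|)^σ. Let f=c∏(ξ−ζ_l)^{±1} have at most four factors, and put w=|c|∏(1+|ζ_l|)^{±1}. Hölder's inequality gives 𝔼|f|^σ≤Cw^σ for |σ|≤1/8. Take s=1/16. Since 𝔼|f|^s·𝔼|f|^{-s}≥1, we obtain

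$$(\mathbb E|f|^{2s})^{1/2}\le C\,\mathbb E|f|^s. \tag{16}$$

Changing one bond is a rank-two perturbation. As a function of that bond variable, every entry of G is therefore a ratio of polynomials of degree at most two, and (16) applies.

The bonds of type i partition the lattice into dimers b. Write H=H_i+T, where H_i contains exactly these bonds. For q∈W_i we have ‖T‖≤Cκq_i, and T connects each dimer only to itself and its four neighbours.

The resolvent g_b of H_i on b has norm max_±|q_iξ_b±z|^{-1}. Hence 𝔼‖g_b‖^{2s}≤Cq_i^{-2s}. The resolvent equation reads

$$G(b,b')=g_b\Big(\delta_{bb'}-\sum_{b''}T(b,b'')G(b'',b')\Big).$$

Put Φ(b)=𝔼‖G(b,b′)‖^s. Cauchy–Schwarz in ξ_b and (16) give

$$\Phi(b)\le Cq_i^{-s}\delta_{bb'}+C\kappa^s\max_{\operatorname{dist}(b,b'')\le1}\Phi(b'').$$

For Im z≠0, Φ is bounded. If Cκ^s≤½, iteration gives Φ(b)≤2Cq_i^{-s}2^{-dist(b,b′)}. This is (L).

(c) Let σ_i be the path with q_i=sin τ, q₃=cos τ and the other coordinates 0, for 0≤τ≤π. It is regular. Along it, P is a direct sum of rank-one projections p, one on each dimer. For a matrix projection p we have [p,[p,ṗ]]=ṗ, and therefore

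$$i\operatorname{Tr}\big(p[\dot p,i[p,X]]\big)=\partial_\tau\operatorname{Tr}(pX). \tag{17}$$

The occupied state moves monotonically from orbital 2 at x−e_i to orbital 1 at x. Thus Δ𝒫(σ_i)=e_i.

The cones and the two half-spaces are convex. The given loop is therefore homotopic in Q_soft to a concatenation of paths σ_i^{±1}, one for each crossing. Theorem 1 gives Δ𝒫=Σn_ie_i.

(d) Suppose such a path from W_i to W_l stayed in Q_loc. Extend it inside the cones to the midpoints of σ_i and σ_l. It splits the loop σ_iσ_l^{-1} into two loops, which contract linearly in Q_soft to (0,0,0,±1). Theorem 1 would then give e_i=e_l, a contradiction. ∎

### 5.2 Dilute impurities of arbitrary strength

Let H⁰(q) be periodic, with dist(0,σ(H⁰))≥4g>0 along a loop γ. On each orbital α add the potential V_α=v_α+β_αw_α. All these variables are independent. Here v_α is uniform on [−g,g], β_α is Bernoulli with mean p, and the w_α are identically distributed and bounded, but may be arbitrarily large.

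**Corollary 8.** For small p, the polarization of γ exists and differs from that of H⁰ by O(p|log p|^d).

*Proof.* The operator H¹=H⁰+v has no spectrum in (−3g,3g). Its resolvent G¹ therefore decays exponentially for |Re z|≤g. Following [A], we use G=G¹−G¹βwG, with s=½.

As a function of V_α, the entry G(α,α′) has the form a/(V_α−b). For either value of β_α, the conditional mean of |V_α−b|^{-s} is comparable to (1+|b|)^{-s}. Hence 𝔼[β_α|G(α,α′)|^s]≤CpΦ(α), where Φ(α)=𝔼|G(α,α′)|^s. It follows that

$$\Phi(\alpha)\le Ce^{-\mu|\alpha-\alpha'|}+Cp\sum_{\alpha''}e^{-\mu|\alpha-\alpha''|}\Phi(\alpha'').$$

Iteration gives (L) near γ, uniformly for small p.

Let Π=1_{[−u,u]}(H) with u≤g. On the range of Π we have ‖βwf‖≥2g‖f‖, so Π≤CΠβΠ. Spectral averaging in v_α, that is, ∫Π(α,α)dv_α≤2u, then gives N_q(u)≤C𝒯(βΠ)≤Cpu.

By Theorem 2, Δ𝒫(γ) exists and lies within Cp|log p|^d of ℤ^d.

It remains to identify the lattice point. Couple the Bernoulli variables monotonically in p. Then H is almost surely strongly continuous at each p. By (3), (5) and dominated convergence, Δ𝒫^ε is continuous in p. By Theorem 2(b), so is Δ𝒫.

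The nearest lattice point is therefore the value at p=0. This equals the value for H⁰, because scaling v to zero keeps the gap open. ∎

## 6. Sharpness

**The density of states.** Let d=1 and r=2, and put

$$f_x=\cos q_2\,\delta_{x,1}+\sin q_2\,\delta_{x+1,2}.$$

Let H act as ω_x+q₁ on f_x, and as 1 on the orthogonal complement of all the f_x. Let ω_x have constant density ρ≤½ on [−1,1], and equal 2 with the remaining probability.

For |q₁|≤½, (L) holds uniformly in ρ, and N_q(u)=2ρu for u≤¼. By (5) and (17), the one-form defining Δ𝒫^ε is

$$\mathbb E[\phi_\varepsilon(\omega_0+q_1)^3]\,d(\sin^2q_2)=\rho\,(1-q_1+c\varepsilon)\,d(\sin^2q_2),$$

where c depends only on φ. The boundary of [−½,½]×[0,π/2] is contractible in Q_loc, yet it has Δ𝒫^ε=±ρ for all small ε.

So Q_soft cannot be replaced by Q_loc in Theorem 1, and Theorem 2(a) is optimal up to the logarithmic factor.

**Localization.** Take ξ≡1 in Section 5.1. Follow q=(sin τ,sin τ,sin τ,cos τ) for 0≤τ≤π, and return along σ₀^{-1}. The gap closes only at the Dirac points, so ρ_γ(u)=O(u²).

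At fixed momentum k₂ this loop is a Rice–Mele pump. Its Chern number is 1 if |1+e^{-ik₂}|<1, and 0 if |1+e^{-ik₂}|>1. Averaging over k₂ gives Δ𝒫₁=1/3.

**Independence.** In d=2, let each entire row, independently, be a gapped unit pump with probability p and a static insulator otherwise. This model is ergodic and gapped, and Δ𝒫=(p,0). So integrality requires more than ergodicity, even with a spectral gap.
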